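# An elementary proof of Luperi Baglini's theorem on partition regular polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luperi Baglini proved that two large classes of nonlinear polynomials are injectively partition regular, using idempotent ultrafilters and iterated nonstandard extensions. We give a one-page combinatorial proof that covers both classes at once and removes his hypothesis on degrees. It uses Rado's theorem for one linear equation and the Hales–Jewett theorem, once each. We include short proofs of both, so the argument is self-contained.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$, $[N]=\{1,\dots,N\}$ and $n[N]=\{n,2n,\dots,Nn\}$. A polynomial is *injectively partition regular* if, for every finite colouring of $\mathbb N$, it has a zero whose coordinates are pairwise distinct and of the same colour. Nonzero integers $a_1,\dots,a_k$ satisfy *Rado's condition* if $\sum_{i\in J}a_i=0$ for some nonempty $J\subseteq[k]$. Rado [15] proved that this holds exactly when $\sum a_ix_i=0$ has a monochromatic solution in every finite colouring.

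### Previous results

Bergelson [2] and Hindman [12] proved with ultrafilters that $x+y=zw$ is partition regular, answering a question of Csikvári, Gyarmati and Sárközy [7]. Hindman treated all the equations $\sum x_i=\prod y_j$. Luperi Baglini [14] generalized this in two theorems. In both, $a_1,\dots,a_k$ satisfy Rado's condition.

**Theorem A** ([14, Theorem 3.3]). *Let $F_1,\dots,F_k\subseteq[m]$, with $F_1\ne F_2$ if $k=2$. Then $\sum_{i=1}^k a_ix_i\prod_{j\in F_i}y_j$ is injectively partition regular.*

For $k=2$ the condition in the arXiv version of [14] is $F_1\cup F_2\neq\emptyset$. It has to be read as $F_1\ne F_2$, because $F_1=F_2$ forces $x_1=x_2$.

**Theorem B** ([14, Theorem 4.2]). *Let $P=\sum_{i=1}^k a_iP_i$, where $k\geq3$ and the $P_i$ are distinct monic monomials. Let $\ell_i$ be the maximum of $\deg_zP-\deg_zP_i$ over the variables $z$ with $\deg_zP\ge2$, or $0$ if there are none. Suppose that each $P_i$ contains at least $\max\{1,\ell_i\}$ variables of degree one that occur in no other monomial. Then $P$ is injectively partition regular.*

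The simplest proof I know of in the literature is still that of [14]. It starts from the injective form of Rado's theorem and proceeds as follows.

- The ultrafilters witnessing the linear equation form a closed ideal of $(\beta\mathbb N,\cdot)$.
- By Ellis's theorem, this ideal contains an idempotent.
- A computation with this idempotent in iterated hyperextensions of $\mathbb N$ gives Theorem A.
- A second construction, which distributes the missing powers among the $\ell_i$ extra variables, gives Theorem B.

Di Nasso and Luperi Baglini [8] later recast the first step in standard ultrafilter language and obtained many further equations. Farhangi and Magner [10] studied $ax+by=cw^mz^n$, and their positive results also use ultrafilters. The recent elementary arguments in [9] concern homogeneous equations and do not give injective solutions.

### What is new

We give a direct combinatorial proof of the following statement.

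**Theorem 1.** *Let $a_1,\dots,a_k$ be nonzero integers satisfying Rado's condition. Let $M_1,\dots,M_k$ be arbitrary monic monomials in $y_1,\dots,y_m$, with $M_1\neq M_2$ if $k=2$. Then every finite colouring of $\mathbb N$ admits pairwise distinct $x_1,\dots,x_k,y_1,\dots,y_m$ of one colour such that*
$$\sum_{i=1}^k a_i\,x_i\,M_i(y_1,\dots,y_m)=0 .$$

The monomial $1$ is allowed and not every $y_j$ need occur, so we may assume $m\ge1$.

Theorem A is the case $M_i=\prod_{j\in F_i}y_j$. For Theorem B, choose in each $P_i$ one variable of degree one that occurs in no other monomial, call it $x_i$, and call all the remaining variables $y_1,\dots,y_m$. Thus $\max\{1,\ell_i\}$ can be replaced by $1$. For example, Theorem 1 covers $x_1y^2+x_2y-x_3$, which neither Theorem A nor Theorem B does.

I have not found Theorem 1 stated in this generality, although closely related configurations were obtained by ultrafilter methods in [3]. The main contribution is the proof. It uses no ultrafilters, idempotents or nonstandard models, and no form of Hindman's finite sums theorem. A single substitution replaces the two constructions of [14].

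### Two classical facts

The first fact is the linear case, which [14] also takes as its starting point. It is due to Rado [15]; for the distinctness see Hindman and Leader [13].

**(R)** *Let $a_1,\dots,a_k$ satisfy Rado's condition. For every $q$ there is $H$ such that every $q$-colouring of $[H]$ admits $h_1,\dots,h_k$ of one colour with $\sum a_ih_i=0$. If $k\ge3$, they can be taken pairwise distinct.*

The second is the Hales–Jewett theorem [11]. Here $\mathbf 1_I$ denotes the indicator vector of $I$.

**(HJ)** *Let $A=\{0,\dots,D\}$. For all $s,q$ there is $L$ with the following property. For every $q$-colouring of $A^L$ there are disjoint nonempty sets $I_1,\dots,I_s\subseteq[L]$ and a vector $w\in A^L$, vanishing on their union, such that the vectors $w+\sum_j e_j\mathbf 1_{I_j}$ with $e\in A^s$ all have the same colour.*

Using (HJ) adds little to the total cost. The usual proof of (R) already needs van der Waerden's theorem, and (HJ) is a standard short route to that theorem. Section 3 proves both facts.

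### The idea

If $\sum a_iu_i=0$ and $D$ bounds all exponents, then $x_i=u_i(y_1\cdots y_m)^D/M_i(y)$ solves the equation. By (HJ), we can find $y_j$ such that multiplication by their small powers preserves colours on a long progression $n[K]$. By (R), this progression contains a monochromatic solution $u_1,\dots,u_k$.

The difficulty is that the $u_i$ and the $y_j$ may have different colours. We overcome it by first discarding as many colours as possible. After that, the $u_i$ can be found in *any* remaining colour.

Discarding colours is a form of the induction on colours of Chow, Lindqvist and Prendiville [6]; see also Bowen and Sabok [4]. The auxiliary colouring in Step 3 below is the standard device that Chapman [5] calls an encoding function.

## 2. Proof of Theorem 1

Call $T\subseteq\mathbb N$ *thick* if for every $N$ there is $n$ with $n[N]\subseteq T$.

**Lemma 2.** *For every finite colouring of $\mathbb N$ there are a thick union $T$ of colour classes and a number $N$ such that every set $n[N]\subseteq T$ meets every colour class $C\subseteq T$.*

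*Proof.* Since $\mathbb N$ is thick, there is a minimal thick union $T$ of colour classes. For each class $C\subseteq T$, the set $T\setminus C$ is not thick, so for some $N_C$ it contains no set $n[N_C]$. Take $N=\max_C N_C$. ∎

Now fix a colouring $c:\mathbb N\to[r]$, and take $T$ and $N$ from Lemma 2. Take $H$ from (R) with $q=N$, and put $K=HN$. Let $D\ge1$ be at least every exponent in $M_1,\dots,M_k$, and put $A=\{0,\dots,D\}$. Take $L$ from (HJ) with $s=rm$ and $q=r^K$.

**Step 1: a rapidly growing sequence.** Choose $g_1,\dots,g_{L+1}$ successively so that
$$g_l>B_l\quad\text{and}\quad g_l[B_l]\subseteq T,\qquad\text{where } B_l=K(g_1\cdots g_{l-1})^D .$$
To do so, use thickness to find $t$ with $t[2B_l^2]\subseteq T$, and let $g_l=2tB_l$.

For $v\in A^{L+1}$ write $g^v=\prod_l g_l^{v_l}$. The numbers $ug^v$, with $u\in[K]$ and $v\in A^{L+1}$, have two properties.

**(a)** *If the last nonzero entry of $v$ is $1$, then $ug^v\in T$.* Indeed, if that entry is $v_l$, then $ug^v\in g_l[B_l]$.

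**(b)** *Different pairs $(u,v)$ give different numbers.* This is clear if the vectors agree. Otherwise let $l$ be the last place where $v$ and $v'$ differ, say $v_l>v'_l$. Then $ug^v/(u'g^{v'})\ge g_l/B_l>1$.

**Step 2: choosing the $y_j$.** Colour each $v\in A^L$ by the tuple
$$\big(c(u\,g_1^{v_1}\cdots g_L^{v_L}g_{L+1})\big)_{u\in[K]},$$
and let $w,I_1,\dots,I_s$ be given by (HJ). Put
$$n=g_1^{w_1}\cdots g_L^{w_L}g_{L+1},\qquad y_j=\prod_{l\in I_j}g_l\quad(j\in[s]).$$
The conclusion of (HJ) says that
$$c(u\,n\,y_1^{e_1}\cdots y_s^{e_s})=c(un)\qquad\text{for all }u\in[K],\ e\in A^s. \tag{1}$$
By (a), we have $n[K]\subseteq T$ and $y_1,\dots,y_s\in T$. Since $s=rm$, some $m$ of the $y_j$ lie in one colour class $C\subseteq T$. Renumber so that they are $y_1,\dots,y_m$.

**Step 3: choosing the $x_i$.** For each $h\in[H]$ we have $(hn)[N]\subseteq n[K]\subseteq T$. So Lemma 2 gives $\varphi(h)\in[N]$ with $\varphi(h)hn\in C$. Apply (R) to the $N$-colouring $\varphi$ of $[H]$. We get $h_1,\dots,h_k$ with $\sum a_ih_i=0$ and a common value $f=\varphi(h_i)$. Put
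$$x_i=fh_i\,n\cdot\frac{(y_1\cdots y_m)^D}{M_i(y_1,\dots,y_m)} .$$
The fraction is a monomial in $y_1,\dots,y_m$ with exponents in $A$, and $fh_i\in[K]$. By (1), $x_i$ has the same colour as $fh_in$, so $x_i\in C$. Moreover,
$$\sum_i a_ix_iM_i(y_1,\dots,y_m)=fn\,(y_1\cdots y_m)^D\sum_i a_ih_i=0 .$$

**Step 4: distinctness.** All our numbers have the form $ug^v$, so (b) applies. The $y_j$ have pairwise different vectors $v=\mathbf 1_{I_j}$, each with $v_{L+1}=0$. Each $x_i$ has $v_{L+1}=1$ and $u=fh_i$. If $k\ge3$, these values of $u$ are pairwise different. If $k=2$, the vectors of $x_1$ and $x_2$ differ because $M_1\ne M_2$. This proves Theorem 1. ∎

## 3. Proofs of the two classical facts

A reader who accepts (HJ) and (R) can skip this section. The first proof is Shelah's [16]. The second is the classical deduction from van der Waerden's theorem, arranged to give distinct values.

### Proof of (HJ)

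A *subspace* is a map $\sigma:A^p\to A^L$ given by a word of length $L$ whose letters are constants from $A$ or variables $t_1,\dots,t_p$, each variable occurring at least once. A composition of subspaces is a subspace. In these terms, (HJ) says that for every $q$-colouring $\chi$ of $A^L$ there is a subspace $\sigma:A^s\to A^L$ with $\chi\circ\sigma$ constant.

We use induction on $D$. For $D=0$ take $L=s$. For $D\geq1$, call a colouring of $A^p$ *blind* if replacing an entry $D$ by $D-1$ never changes the colour.

**Claim.** *For all $p,q$ there is $L$ such that, for every $q$-colouring $\chi$ of $A^L$, some subspace $\sigma:A^p\to A^L$ makes $\chi\circ\sigma$ blind.*

Use induction on $p$, the case $p=0$ being trivial. Let $L_0$ work for $p-1$ and $q^{|A|}$ colours. Put $L_1=q^{|A|^{L_0}}$ and $L=L_0+L_1$. For $0\le i\le L_1$, let $z_i\in A^{L_1}$ consist of $i$ entries $D$ followed by entries $D-1$. There are only $L_1$ functions $A^{L_0}\to[q]$, so $\chi(\cdot,z_i)=\chi(\cdot,z_j)$ for some $i<j$.

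Let $\lambda(t)$ be $z_i$ with $t$ written in places $i+1,\dots,j$. Then $\lambda(D-1)=z_i$ and $\lambda(D)=z_j$. Choose a subspace $\sigma_0:A^{p-1}\to A^{L_0}$ that makes the colouring $v\mapsto(\chi(v,\lambda(t)))_{t\in A}$ blind. Then $\sigma(v,t)=(\sigma_0(v),\lambda(t))$ proves the Claim.

Now let $p$ be the length given by (HJ) for the smaller alphabet $A'=\{0,\dots,D-1\}$ and the same $s,q$. Take $L$ and $\sigma$ from the Claim. There is a subspace $\tau:(A')^s\to(A')^p$ with $\chi\circ\sigma\circ\tau$ constant. The same word defines $\tau$ on $A^s$. Replacing every $D$ by $D-1$ in $e\in A^s$ has the same effect on $\tau(e)$. By blindness, $\chi\circ\sigma\circ\tau$ is therefore constant on all of $A^s$. ∎

Taking $s=1$ and colouring $v$ by the colour of $1+\sum_l v_l$ gives van der Waerden's theorem: every $q$-colouring of $[DL+1]$ has a monochromatic arithmetic progression of length $D+1$.

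### Proof of (R)

If $k=2$, then $a_1=-a_2$, and $h_1=h_2=1$ works. Let $k\ge3$. It suffices to find a monochromatic solution with distinct entries in every finite colouring of $\mathbb N$. Indeed, if no $H$ worked, König's lemma would give a $q$-colouring of $\mathbb N$ without such a solution.

Let $J\neq\emptyset$ satisfy $\sum_{i\in J}a_i=0$. After renumbering, and negating the equation if necessary, we have $1\in J$ and $a_1>0$. Given the colouring, take $T$ and $N$ from Lemma 2, and put
$$Q=1+N\sum_i|a_i|,\qquad W=Q^{k+1}.$$
By van der Waerden's theorem, a sufficiently long set $n[X]\subseteq T$ contains a progression $\{b+zd:|z|\le2W\}$, with $d\geq 1$, lying in one colour class $C\subseteq T$. Note that $b>2Wd$. Also $d[W]\subseteq n[X]\subseteq T$, because $n\mid d$ and $Wd\le nX$.

For $2\le i\le k$, the set $(da_1Q^i)[N]$ lies in $d[W]$. So Lemma 2 gives $f_i\in[N]$ with $da_1f_iQ^i\in C$. Put
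$$z_i=a_1f_iQ^i\quad(2\le i\le k),\qquad z_1=-\sum_{i=2}^k a_if_iQ^i .$$
Then $\sum a_iz_i=0$, and $|z_i|<W$ for all $i$.

The $z_i$ are pairwise distinct. To see this, note that each difference $z_i-z_j$ with $i\ne j$ is a sum of powers of $Q$ with integer coefficients of absolute value less than $Q$, not all zero. (For $z_1-z_j$, this last point uses $k\ge3$.) Such a sum is nonzero: divide by the lowest power that occurs and reduce modulo $Q$.

Finally, put $h_i=b+dz_i$ for $i\in J$ and $h_i=dz_i$ for $i\notin J$. All the $h_i$ lie in $C$, and
$$\sum_i a_ih_i=b\sum_{i\in J}a_i+d\sum_i a_iz_i=0 .$$
They are pairwise distinct because the $z_i$ are, and because $h_i>Wd$ exactly when $i\in J$. ∎

## 4. Remarks

1. Theorem A, and hence Hindman's result on $\sum x_i=\prod y_j$, needs only $D=1$ in Step 2. A blind colouring of $\{0,1\}^p$ is constant, so in that case the pigeonhole argument of the Claim is all that is needed of (HJ), once (R) is granted.

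2. Section 2 uses only (R) and the homogeneity of the linear equation. So if $F(x_1,\dots,x_k)$ is any homogeneous injectively partition regular polynomial, then $F(x_1M_1(y),\dots,x_kM_k(y))$ is injectively partition regular too. The analogue of (R) for $F$ follows from König's lemma, and Step 3 makes $(x_iM_i(y))_i$ a scalar multiple of $(h_i)_i$.

3. Applying a Hales–Jewett type theorem to exponent vectors is a familiar way to obtain multiplicative patterns. Beiglböck [1] obtained mixed additive and multiplicative patterns in this way from a strengthened version of the theorem. Here Lemma 2 makes the ordinary version sufficient.
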